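\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[top=1.1in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{MW}{Milnor--Wood inequality \cite{Milnor, Wood}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{A short proof that Euler classes of\\ Seifert fibered 3-manifolds are unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mann's theorem that the Euler class of $\Homeo_0(M)$, for $M$ a Seifert fibered 3-manifold, takes every integer value on flat bundles over a genus $3$ surface. We split the vector field that rotates the fibers into three commuting fields, and write the flow of each as a single commutator. The resulting flat bundles are smooth.
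\end{abstract}

\setcounter{section}{1}
\bigskip

Let $M$ be a closed manifold and $G=\Homeo_0(M)$ the identity component of its homeomorphism group. We write $H^*(G;R)$, with $R=\Z$ or $\R$, for the cohomology of $G$ as a discrete group. Its elements are characteristic classes of flat $M$-bundles, and those represented by bounded cocycles are called \emph{bounded}. A bounded class limits which bundles over a given base can be flat, the model case being $M=S^1$.

\begin{MW}
The Euler number of a flat oriented circle bundle over a closed oriented surface of genus $g\geq 1$ has absolute value at most $2g-2$.
\end{MW}

There is no such inequality when the fiber is the plane, by Calegari \cite{Calegari}, or the torus, by Mann and Rosendal \cite{MR}. Mann \cite{Mann} showed that it also fails in dimension three. (See Monod and Nariman \cite{MN} for later developments.) To state her results, let $M$ be a closed Seifert fibered 3-manifold whose fibers are the orbits of an action $\iota\colon\SO(2)\hookrightarrow G$. By a theorem of Thurston, each $\alpha\in H^2(G;R)$ comes from a unique class on the classifying space of the topological group $G$. It therefore has an image under $\iota^*$ in $H^2(B\SO(2);R)=R$, which we denote by $d(\alpha)$. An \emph{Euler class} is an integral class $e$ with $d(e)=1$. One exists exactly when $\iota$ embeds $\pi_1(\SO(2))$ as a direct factor of $\pi_1(G)$. This is the standing hypothesis of \cite{Mann}, and we have no other need for it.

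\begin{thm}[Mann]\label{unbounded thm}
For $M$ as above, every $\alpha\in H^2(\Homeo_0(M);\R)$ with $d(\alpha)\neq0$ is unbounded.
\end{thm}

As in \cite{Mann}, this is deduced from a statement about one surface.

\begin{thm}\label{surface thm}
Let $M$ be as above and let $\Sigma$ be the closed oriented surface of genus $3$. For each $k\in\Z$ there is a homomorphism $\rho_k\colon\pi_1(\Sigma)\to\Diff_0(M)\subset\Homeo_0(M)$ such that
\[
\langle\rho_k^*(\alpha),[\Sigma]\rangle=k\,d(\alpha)\qquad\text{for all }\alpha\in H^2(\Homeo_0(M);R).
\]
In particular, every Euler class takes the value $k$ on $\rho_k$.
\end{thm}

With values in $\Homeo_0(M)$, this is \cite[Theorem 1.2]{Mann}.\footnote{The statement there asks only that $d(e)\neq 0$. It has to be read with the normalization $d(e)=1$ used in its proof, since twice an Euler class takes only even values. We follow the numbering of the arXiv version of \cite{Mann}.} The smooth version was suggested in \cite[Remark 3.4]{Mann} but not proved there.

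\medskip
Let $X^t$ be the flow of period $1$ that rotates the fibers. The whole proof consists in finding flows $a_i^t$ and diffeomorphisms $b_i\in\Diff_0(M)$ with
\begin{equation}\label{identity}
X^t=[a_1^t,b_1]\,[a_2^t,b_2]\,[a_3^t,b_3]\qquad\text{for all }t\in\R.
\end{equation}
We keep Mann's starting point: if $a$ turns the fibers by a variable angle $g$ and $b$ commutes with the circle action, then $[a,b]$ turns them by $g\circ b-g$. She realizes one piecewise linear bump function in this form and transports it by conjugation to a class of standard bump functions. She then uses a trivalent graph to build a partition of unity on the base whose pieces all belong to that class. We instead prescribe $f$ and solve $g\circ b-g=f$ for $b$, which is possible for any $f$ supported away from the critical points of some invariant function. An arbitrary cutoff function then suffices, and the standard bump functions, the conjugacies, the graph and the special partition of unity are no longer needed.

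In a coordinate ball, the device of solving for $b$ goes back to the work of Abe and Fukui \cite{AF} on perfectness of equivariant diffeomorphism groups; see also \cite{Fukui}. Morse functions and handle decompositions are used to bound commutator length in \cite{BIP,Tsuboi}, and taking powers of one entry of each commutator to increase an Euler number occurs in \cite{Calegari}. We use no results from these papers.

\medskip
Section \ref{prelim sec} recalls how degree two classes are evaluated on surface groups. Section \ref{proof sec} proves \eqref{identity} and both theorems.

\paragraph{Fiber-preserving homeomorphisms.}
The following observation is not needed for the proof, but explains its form. The maps $a_i^t$ and $b_i$ in \eqref{identity} cannot all preserve one oriented fiber. If they did, restriction to that fiber would give flat circle bundles over $\Sigma$ with arbitrarily large Euler number, contrary to Milnor--Wood. But an isotopy that respects the Seifert fibration preserves each exceptional fiber. So the fibration has to be broken near the exceptional fibers. The proof of \cite[Lemma 3.2]{Mann} treats as fiber-preserving a map that displaces the core of a fibered solid torus, and thus needs a further argument when the core is exceptional. We deal with this case by writing the circle action locally in terms of two \emph{free} actions.

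\section{Preliminaries}\label{prelim sec}

The material here is standard. We use the convention $[a,b]=a^{-1}b^{-1}ab$, identify $\SO(2)$ with $\R/\Z$, and write $W^t$ for the flow of a vector field $W$.

\paragraph{Seifert fibrations.}
We give $M$ its usual smooth structure, in which the action $\iota$ is smooth, with generating vector field $X$ (see \cite[Chapter 1]{Orlik}). Each fiber is the core of arbitrarily small \emph{standard fibered tori}. These are invariant open sets $D\times\R/\Z$, with $D\subset\C$ the open unit disc, on which
\[
X^t(z,s)=(e^{2\pi ipt}z,\;s+qt)
\]
for coprime integers $p$ and $q\geq1$. Only finitely many fibers, the exceptional ones, have $q>1$. We do not assume that $M$ is orientable. The wider definition that allows fibered solid Klein bottles is covered in Remark \ref{klein rem}.

The orbit space $S$ is a closed surface. Away from the exceptional fibers it has the quotient smooth structure, and near each of them the invariant function $z^qe^{-2\pi ips}$ descends to a compatible chart. The projection $M\to S$ is then smooth, and is a submersion off the exceptional fibers.

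\subsection{Euler classes and Euler numbers}

Let $G^\delta$ denote $G=\Homeo_0(M)$ made discrete. As in \cite{Mann}, the following theorem serves only to identify the classes under discussion.

\begin{thm}[Thurston \cite{Thurston}; see also \cite{McDuff}]
For a closed smooth manifold $M$, the natural map $BG^\delta\to BG$ induces an isomorphism in integral homology.
\end{thm}

Since $BG$ is simply connected and $\pi_2(BG)=\pi_1(G)$, we obtain
\[
H^2(G;R)\cong H^2(BG;R)\cong\Hom(\pi_1(G),R).
\]
Write $\hat\alpha\colon\pi_1(G)\to R$ for the homomorphism corresponding to $\alpha$. By naturality, $d(\alpha)$ is the value of $\hat\alpha$ on the loop $\tau\mapsto X^\tau$, $\tau\in[0,1]$.

Suppose $\rho\colon\pi_1(\Sigma)\to G$ sends the standard generators to $a_i,b_i$, so that $\prod_{i=1}^3[a_i,b_i]=\id$. Choose paths $a_i(\tau)$ and $b_i(\tau)$ from the identity to these elements. Then, with the appropriate orientation of $\Sigma$,
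\begin{equation}\label{euler number}
\langle\rho^*(\alpha),[\Sigma]\rangle=\hat\alpha\Big(\tau\mapsto\prod_{i=1}^3[a_i(\tau),b_i(\tau)]\Big).
\end{equation}
This is Milnor's formula \cite{Milnor}. The paths trivialize the flat principal $G$-bundle over the 1-skeleton of $\Sigma$, and the loop in \eqref{euler number} is the clutching function over the 2-cell.

\section{Proof of Theorems \ref{unbounded thm} and \ref{surface thm}}\label{proof sec}

All functions, vector fields and actions in this section are smooth. We first describe some vector fields whose flows are commutators.

\begin{defi}
Let $V$ generate a circle action on an open set $U\subset M$, and let $f\colon U\to\R$ be an invariant function with compact support. The vector field $fV$, extended by zero to $M$, is a \emph{shear} if some invariant function $h\colon U\to\R$ has no critical point in $\supp f$.
\end{defi}

\begin{lem}\label{commutator lem}
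If $fV$ is a shear, there are a flow $a^t$ on $M$ and an element $b\in\Diff_0(M)$ such that $(fV)^t=[a^t,b]$ for all $t\in\R$.
\end{lem}

\begin{proof}
By averaging, choose an invariant metric on $U$ and an invariant function $\chi$ that has compact support in $\{dh\neq0\}$ and equals $1$ on an open set $N\supset\supp f$. The vector field $Y=\chi\nabla h/|\nabla h|^2$ is invariant, and $Y(\chi h)=1$ on $N$. Extend $Y$ and $f$ by zero to $M$, and put
\[
b(x)=Y^{\varepsilon f(x)}(x),\qquad g=\chi h/\varepsilon.
\]
The map $b$ depends smoothly on $(\varepsilon,x)$ and is the identity when $\varepsilon=0$. Diffeomorphisms of a closed manifold are $C^1$-open, so $b\in\Diff_0(M)$ for small $\varepsilon>0$. It preserves $U$ and commutes with the circle action there, because $Y$ and $f$ are invariant. For small $\varepsilon$ we also have
\[
g\circ b=g+f.
\]
Indeed, if $x\in\supp f$, the trajectory of $Y$ from $x$ to $b(x)$ stays in $N$, where $Yg=1/\varepsilon$; and otherwise $b(x)=x$.

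Let $a^t$ be the flow of $gV$, extended by the identity outside $U$. Since $g$ is invariant, $a^t(x)=V^{tg(x)}(x)$ for $x\in U$. Hence
\[
b^{-1}a^tb(x)=V^{tg(b(x))}(x)=V^{tg(x)+tf(x)}(x)=a^t\big((fV)^t(x)\big).
\]
Outside $U$ all these maps are the identity, so $[a^t,b]=(fV)^t$ on $M$.
\end{proof}

It remains to decompose $X$.

\begin{lem}\label{sum lem}
The vector field $X$ is a sum of three commuting shears.
\end{lem}

\begin{proof}
Let $h$ be the pullback to $M$ of a Morse function on $S$. It is $X$-invariant, and its critical points lie on finitely many fibers. Let $U$ be a union of disjoint standard fibered tori about these fibers. Choose a function $u$ with compact support in $U$ that, in each torus, depends only on $|z|$ and equals $1$ near the core. Define two circle actions on $U$, torus by torus, by
\[
A^t(z,s)=(e^{2\pi ipt}z,\;s+t),\qquad B^t(z,s)=(z,\;s+t).
\]
Regarding $p$ and $q$ as locally constant functions, we have $X=A+(q-1)B$ on $U$. Thus on $M$,
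\begin{equation}\label{splitting}
X=(1-u)X+uA+(q-1)uB.
\end{equation}
The function $u$ is invariant under all three actions. The first term of \eqref{splitting} is a shear because $h$ has no critical point in $\supp(1-u)$. The other two are shears because the $A$-invariant function $\re(e^{-2\pi ips}z)$ and the $B$-invariant function $\re(z)$ have no critical points in $U$.

In $U$, the flow of each term rotates $z$ and translates $s$ by amounts depending only on $|z|$. Outside $U$ the last two terms vanish. So the three flows commute.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface thm}]
By Lemma \ref{sum lem}, $X^t$ is the product of the flows of three shears. Applying Lemma \ref{commutator lem} to each gives \eqref{identity}. For $k\in\Z$ we have $X^k=\id$, so sending the standard generators to $a_i^k,b_i$ defines a homomorphism $\rho_k\colon\pi_1(\Sigma)\to\Diff_0(M)$.

Choose paths $b_i(\sigma)$ from $\id$ to $b_i$, and consider the map
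\[
[0,1]^2\to G,\qquad(\tau,\sigma)\mapsto\prod_{i=1}^3[a_i^{k\tau},b_i(\sigma)].
\]
On the diagonal it is the loop of \eqref{euler number} for $\rho_k$. On the side $\tau=0$ it is constant, and on the side $\sigma=1$ it is $\tau\mapsto X^{k\tau}$, by \eqref{identity}. These two loops are therefore homotopic, and $\langle\rho_k^*(\alpha),[\Sigma]\rangle=k\,d(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded thm}]
Fix a group 2-cycle $\zeta$ of $\pi_1(\Sigma)$ representing $[\Sigma]$. If $\alpha$ is represented by a bounded cocycle $c$, then $|k\,d(\alpha)|=|\langle\rho_k^*c,\zeta\rangle|\leq\|c\|_\infty\|\zeta\|_1$ for every $k$, which forces $d(\alpha)=0$.
\end{proof}

\begin{rem}
The same argument shows that a class with $d(\alpha)\neq0$ remains unbounded on $\Diff_0(M)$. If there are no exceptional fibers, the last term of \eqref{splitting} vanishes, so genus $2$ suffices in Theorem \ref{surface thm}.
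\end{rem}

\begin{rem}\label{klein rem}
Some authors also allow fibers with a solid Klein bottle neighborhood, the quotient of $D\times\R$ by $(z,s)\mapsto(\bar z,s+\frac12)$, with $X=\partial_s$. Both theorems hold in this setting too, with two changes in the proof of Lemma \ref{sum lem}. For $h$, use Wasserman's theorem \cite[\S4]{Wasserman} that a closed manifold with a smooth action of a compact Lie group has an invariant function whose critical set is a finite union of orbits. On a solid Klein bottle component of $U$, set $A=B=X$, $p=0$ and $q=1$. There $\re(z)$ is well defined, invariant and without critical points, and the three terms of \eqref{splitting} commute because each is $X$ times an invariant function.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AF} K. Abe and K. Fukui, \emph{On commutators of equivariant diffeomorphisms}, Proc. Japan Acad. 54 (1978), 52--54.

\bibitem{BIP} D. Burago, S. Ivanov and L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. 52 (2008), 221--250.

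\bibitem{Calegari} D. Calegari, \emph{Circular groups, planar groups, and the Euler class}, Geom. Topol. Monogr. 7 (2004), 431--491.

\bibitem{Fukui} K. Fukui, \emph{On the uniform perfectness of equivariant diffeomorphism groups for principal $G$ manifolds}, Opuscula Math. 37 (2017), 381--388.

\bibitem{Mann} K. Mann, \emph{Unboundedness of some higher Euler classes}, Algebr. Geom. Topol. 20 (2020), 1221--1234; arXiv:1709.03359.

\bibitem{MR} K. Mann and C. Rosendal, \emph{Large-scale geometry of homeomorphism groups}, Ergodic Theory Dynam. Systems 38 (2018), 2748--2779.

\bibitem{McDuff} D. McDuff, \emph{The homology of some groups of diffeomorphisms}, Comment. Math. Helv. 55 (1980), 97--129.

\bibitem{Milnor} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. 32 (1958), 215--223.

\bibitem{MN} N. Monod and S. Nariman, \emph{Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups}, Invent. Math. 232 (2023), 1439--1475.

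\bibitem{Orlik} P. Orlik, \emph{Seifert manifolds}, Lecture Notes in Math. 291, Springer, 1972.

\bibitem{Thurston} W. Thurston, \emph{Foliations and groups of diffeomorphisms}, Bull. Amer. Math. Soc. 80 (1974), 304--307.

\bibitem{Tsuboi} T. Tsuboi, \emph{On the uniform perfectness of diffeomorphism groups}, Adv. Stud. Pure Math. 52 (2008), 505--524.

\bibitem{Wasserman} A. Wasserman, \emph{Equivariant differential topology}, Topology 8 (1969), 127--150.

\bibitem{Wood} J. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. 46 (1971), 257--273.

\end{thebibliography}

\end{document}
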